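# The sharp $p$-spectral gap under integral Ricci bounds below the exponent $n/2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the sharp diameter lower bound for the first eigenvalue of the $p$-Laplacian on a closed $n$-manifold whose Ricci defect is small in a scale-invariant $L^q$ (Morrey) norm, with $q>\max\{1,(n-1)/2\}$. The result holds for every $1<p<\infty$ and every comparison curvature, and it allows collapsing. The error is linear in the defect, with a constant independent of $p$. The linear rate is optimal. Among exponents $q>1$, so is the range of $q$: for $q\le (n-1)/2$ no positive lower bound holds.

## 1. Introduction

Throughout, $(M,g)$ is a smooth closed connected Riemannian manifold of dimension $n\ge2$, with distance $d$ and diameter $D$. We write $|E|$ for volume, $\langle F\rangle_E$ for the average of $F$ over $E$, and $P_t=e^{t\Delta}$ for the heat semigroup. For $1<p<\infty$, the first nonzero eigenvalue of the $p$-Laplacian is
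$$\lambda_{1,p}=\inf_{f\text{ nonconstant}}\frac{\int_M|\nabla f|^p}{\min_{c\in\mathbb R}\int_M|f-c|^p}.$$

Let $c_K$ solve $c''+Kc=0$ with $c(0)=1$, $c'(0)=0$. The one-dimensional model eigenvalue is
$$\Lambda_p(K,N,D)=\inf_{f(0)=0}\frac{\int_0^\ell|f'|^pc_K^{N-1}}{\int_0^\ell|f|^pc_K^{N-1}},\qquad \ell=\tfrac12\min\{D,\pi/\sqrt{K_+}\}.\tag{1.1}$$
In particular $\Lambda_p(0,N,D)=(p-1)(\pi_p/D)^p$, where $\pi_p=2\pi/(p\sin(\pi/p))$.

Let $\rho_K$ be the least nonnegative function with $\mathrm{Ric}\ge((n-1)K-\rho_K)g$. We measure a function $V\ge0$ by three scale-invariant quantities, its $L^q$, Kato and Morrey norms:
$$\kappa_q(V)=D^2\langle V^q\rangle_M^{1/q},\qquad \mathsf k(V)=\Big\|\int_0^{D^2}P_tV\,dt\Big\|_\infty,\qquad \mathsf m_q(V)=\sup_{x\in M,\ 0<r\le D}r^2\langle V^q\rangle_{B(x,r)}^{1/q}.$$

### Previous results

If $\rho_K=0$, then $\lambda_{1,p}\ge\Lambda_p(K,n,D)$. This is due to Zhong–Yang, Kröger, Bakry–Qian, Valtorta, Naber–Valtorta and Cavalletti–Mondino [ZY, K, BQ, V, NV, CM].

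When $\kappa_q(\rho_K)$ is small for some $q>n/2$, this bound is known up to a factor $1-\delta$ in the following cases:

- $p=2$ and $K=0$, by Ramos Olivé–Seto–Wei–Zhang [RSWZ];
- $p=2$ and any $K$, by Ramos Olivé–Seto–Tuerkoen [RST];
- $p\ge2$ and $K=0$, by Seto [S], with no rate.

For $K>0$, comparisons with the sphere are due to Aubry [A] and Seto–Wei [SW].

Rose–Wei [RW] treated $p=2$, $K=0$ under the weaker assumption that $\mathsf k(\rho_0)$ is small. Carron–Mondello–Tewodrose [CMT] showed that this assumption makes $M$ bi-Lipschitz close to a weighted manifold of almost nonnegative Bakry–Émery curvature. Combining [CMT] with [CM] gives the case $K=0$ for every $p$, with an error linear in $\mathsf k(\rho_0)$. We regard this consequence as known too.

All these results require a small Kato norm, directly or through the condition $q>n/2$. We remove that requirement.

### New results

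Our hypothesis is that, for some continuous $V,W\ge0$ and some $\varepsilon>0$,
$$\mathrm{Ric}\ge\big((n-1)K-V-W\big)g,\qquad \mathsf m_q(V)+\mathsf k(W)\le\varepsilon.\tag{H}$$
The main case is $V=\rho_K$, $W=0$. The term $W$ is included so that Kato bounds are covered as well.

**Theorem 1.** Let $n\ge2$, $\max\{1,\frac{n-1}2\}<q<\infty$ and $b\ge0$. There is $C=C(n,q,b)$ such that (H) and $KD^2\ge-b$ imply
$$\lambda_{1,p}^{1/p}\ \ge\ (1-C\varepsilon)\,\Lambda_p(K,n,D)^{1/p}\qquad\text{for all }1<p<\infty.\tag{1.2}$$

For $K=0$, letting $p\to1$ for each fixed smooth test function shows that the Cheeger constant is at least $(1-C\varepsilon)\,2/D$.

**Corollary 2.** Suppose $KD^2\ge-b$.

(a) If $q>n/2$, then (1.2) holds with $\varepsilon=\kappa_q(\rho_K)$ and $C=C(n,q,b)$. In particular, for every $1<p<\infty$,
$$\lambda_{1,p}\ge\big(1-C(n,q)\,p\,\kappa_q(\rho_0)\big)(p-1)(\pi_p/D)^p.$$

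(b) If $n\ge3$ and $|B(x,r)|\ge\theta r^n$ for all $x$ and all $r\le D$, then (1.2) holds with $C=C(n,b)$ and
$$\varepsilon=\theta^{-2/n}\sup_{\tau>0}\tau\,|\{\rho_K>\tau\}|^{2/n}\ \le\ \theta^{-2/n}\|\rho_K\|_{L^{n/2}}.$$

Part (a) extends the theorem of [S] to all $p>1$ and all $K$. It also shows that the smallness threshold there can be taken to be $\delta/(C(n,q)p)$. Part (b) reaches the critical exponent $n/2$.

**Theorem 3.** Fix $1<p<\infty$.

(a) *The exponent is optimal.* If $n\ge4$ and $1\le q\le\frac{n-1}2$, there is a sequence of metrics on $T^n$ with $\mathsf m_q(\rho_0)\to0$ and $D^p\lambda_{1,p}\to0$.

(b) *The rate is optimal.* For $n\ge2$ and all small $\eta>0$ there is a metric on $T^n$ with $D^2\|\rho_0\|_\infty\le C\eta$ and $\lambda_{1,p}\le(1-c\eta)\Lambda_p(0,n,D)$. Here $c,C>0$ depend only on $n,p$.

(c) *The hypothesis is strictly weaker than the earlier ones.* For $n\ge3$ there is a sequence of metrics on $T^n$ with $\mathsf m_{n/2}(\rho_0)\to0$, while $\mathsf k(\rho_0)\to\infty$ and $\kappa_q(\rho_0)\to\infty$ for every $q>n/2$.

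We do not treat the endpoint $q=1$ in dimensions $2$ and $3$, or manifolds with boundary.

The proof also extends the Petersen–Wei doubling estimate [PW] below the exponent $n/2$.

**Theorem 4.** Let $q$ be as in Theorem 1 and let $n<\nu<2q+1$. There are $\varepsilon_0,k_0\in(0,\frac12]$, depending only on $n,q,\nu$, with the following property. If (H) holds with $\varepsilon\le\varepsilon_0$, then
$$|B(x,2r)|\le2^\nu|B(x,r)|,\qquad \min_c\int_{B(x,r)}|f-c|^2\le4C_n r^2\int_{B(x,2r)}|\nabla f|^2\tag{1.3}$$
for all $x\in M$, all smooth $f$, and all $0<r\le R_*:=\min\{D,\sqrt{k_0/|K|}\}$. Here $C_n$ is the dimensional constant in (2.1).

### Method

We use the time change $(u^{2\gamma}g,\,u^{2\gamma}\mathrm{vol})$ of [CMT]. Under a Kato bound, $u$ is uniformly bounded. Under (H) no such bound is available, so the change need not be uniformly bi-Lipschitz.

The main observation is that two weaker properties suffice: $u\ge1$, and $u$ has bounded integral along minimizing geodesics. The second is a trace estimate in codimension $n-1$, which explains the exponent $(n-1)/2$.

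The heat kernel bounds needed for it come from an induction on scales, in the spirit of Carron and Carron–Rose [C, CR]. For $p<2$ a second trace estimate, against the energy density of the eigenfunction, is also needed.

## 2. Standard tools

Consider a closed weighted manifold $(M,\bar g,\bar m)$ with $\bar m=e^{-\Psi}\mathrm{vol}_{\bar g}$. For $N>n$ put
$$\overline{\mathrm{Ric}}_N=\mathrm{Ric}_{\bar g}+\mathrm{Hess}_{\bar g}\Psi-\frac{d\Psi\otimes d\Psi}{N-n}.$$
Suppose $\overline{\mathrm{Ric}}_N\ge(N-1)K'\bar g$ and the diameter is at most $D'$. We use the following facts.

**(T1)** The Bishop–Gromov and Myers theorems hold with curvature $K'$ and dimension $N$ [St].

**(T2)** If $N\le n+1$ and $K'\ge-1$, then every ball $\bar B$ of radius $r\le4$ satisfies
$$\min_c\int_{\bar B}|f-c|^2d\bar m\le C_nr^2\int_{\bar B}|\nabla f|_{\bar g}^2\,d\bar m.\tag{2.1}$$
Moreover, with respect to the normalized measure,
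$$\|f\|_{(n+1)/n}\le C(n,D')\big(\|\,|\nabla f|_{\bar g}\|_1+\|f\|_1\big).\tag{2.2}$$
Both follow from (T1) and the local $L^1$ Poincaré inequality [R], by [HK].

**(T3)** The weighted eigenvalue satisfies $\lambda_{1,p}(M,\bar g,\bar m)\ge\Lambda_p(K',N,D')$. Indeed, [CM, Theorem 4.4] bounds it below by the infimum of the Neumann $p$-eigenvalues of intervals of length at most $D'$, with $C^2$ densities $h$ satisfying $(h^{1/(N-1)})''+K'h^{1/(N-1)}\le0$. The known comparison of these eigenvalues with (1.1) is proved in the Appendix for completeness.

Call a scale $R>0$ **good** for $(M,g)$ if (1.3) holds for all $x$, all $f$ and all $0<r\le R$.

**(T4)** If $R$ is good, the heat kernel of $(M,g)$ satisfies [SC, Chapter 5]
$$H_t(x,y)\le\frac{C(n,\nu)}{|B(y,\sqrt t)|}\,e^{-d(x,y)^2/(5t)},\qquad 0<t\le R^2.$$

**Conventions.** Fix $\nu\in(n,2q+1)$; for Theorem 1 take the midpoint. Then fix $a$ and $s$ with
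$$\max\Big\{1,\frac{\nu-1}2\Big\}<a<q,\qquad s\ge\nu,\qquad\frac1q+\frac1s\le\frac1a.$$
In Sections 3–5, constants depend only on $n,q,\nu$. We may assume that $V$ and $W$ are smooth, by approximating them uniformly from above and doubling $\varepsilon$.

## 3. Estimates at a good scale

In Sections 3 and 4 we assume (H) and
$$\text{the scale }1\text{ is good},\qquad D\ge1,\qquad |K|\le1.\tag{3.1}$$
For $F\ge0$ and $\alpha\ge1$ write $[F]_\alpha=\sup_z\langle F^\alpha\rangle_{B(z,1)}^{1/\alpha}$.

For $r\le1$, doubling gives $|B(y,r)|\ge2^{-\nu}r^\nu|B(y,1)|$. Since $M$ is geodesic, it also shows that $B(x,kr)$ is covered by at most $C^k$ balls of radius $r$, and that $|B(x,kr)|\le C^k|B(x,r)|$, for $k=1,2,\dots$. Hence
$$\int_{B(x,kr)}\frac{F(y)}{|B(y,r)|}\,dy\le C^k\sup_z\langle F\rangle_{B(z,r)}.\tag{3.2}$$

**Lemma 5.** Let $F\ge0$ and $0<t\le1$, and let $\sigma$ be a minimizing geodesic of length at most $1$. Then
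$$\|P_tF\|_\infty\le C\sup_z\langle F\rangle_{B(z,\sqrt t)}\le Ct^{-\nu/2}[F]_1,\tag{3.3}$$
$$\int_\sigma P_tF\le Ct^{-(\nu-1)/2}[F]_1.\tag{3.4}$$

*Proof.* For (3.3), use (T4) and sum (3.2) over annuli of width $\sqrt t$.

For (3.4), parametrize $\sigma$ by arclength and let $\sigma(\tau_0)$ be a point of $\sigma$ nearest to $y$. Since $\sigma$ is minimizing,
$$d(\sigma(\tau),y)\ge\max\{d(y,\sigma),\,|\tau-\tau_0|/2\}.$$
So (T4) gives
$$\int H_t(\sigma(\tau),y)\,d\tau\le\frac{C\sqrt t}{|B(y,\sqrt t)|}e^{-d(y,\sigma)^2/(10t)}\le\frac{Ct^{-(\nu-1)/2}}{|B(y,1)|}e^{-d(y,\sigma)^2/10}.$$
Multiply by $F(y)$, integrate, and sum (3.2) over unit annuli about an endpoint of $\sigma$. ∎

The next lemma is a version of the Fefferman–Phong inequality [F].

**Lemma 6.** For every $\varphi\in H^1(M)$,
$$\int V\varphi^2\le C\varepsilon\int\big(|\nabla\varphi|^2+\varphi^2\big).$$

*Proof.* Put $Q_t=e^{-t}P_t$. By (3.3) and (H), $\|P_t(V^q)\|_\infty\le C(\varepsilon/t)^q$ for $t\le1$. As $P_t$ contracts $L^\infty$, there is $\beta=C\varepsilon$ with $\|Q_t(V^q)\|_\infty\le(\beta/t)^q$ for all $t>0$.

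For $j\in\mathbb Z$ let $E_j=\{2^j\le V<2^{j+1}\}$. Then
$$\|Q_t1_{E_j}\|_\infty\le\theta_j(t)^2,\qquad \theta_j(t):=\min\{1,(2^jt/\beta)^{-q/2}\}.$$
By Schur's test, $1_{E_j}Q_t1_{E_k}$ has norm at most $\theta_j(t)\theta_k(t)$ on $L^2$.

Let $\psi\in L^2$, and put $\psi_j=\|\psi1_{E_j}\|_2$ and $\zeta(\tau)=\min\{\tau^{1/2},\tau^{(1-q)/2}\}$. Since $(1-\Delta)^{-1}=\int_0^\infty Q_t\,dt$,
$$\|(1-\Delta)^{-1/2}V^{1/2}\psi\|_2^2\le2\int_0^\infty\Big(\sum_j2^{j/2}\theta_j(t)\psi_j\Big)^2dt=2\beta\int_0^\infty\Big(\sum_j\zeta(2^jt/\beta)\psi_j\Big)^2\frac{dt}t.$$
Because $q>1$, both $\sup_\tau\sum_j\zeta(2^j\tau)$ and $\int_0^\infty\zeta(\tau)\,d\tau/\tau$ are finite. By Cauchy–Schwarz, the right side is at most $C\beta\sum_j\psi_j^2\le C\beta\|\psi\|_2^2$.

Taking adjoints gives $\|V^{1/2}(1-\Delta)^{-1/2}\|^2\le C\beta$, which is the claim. ∎

## 4. The conformal factor

**Proposition 7.** There is a constant $A$ with the following property. Assume (H), (3.1) and $\gamma:=A\varepsilon\le1/(4n^2)$. Then there are smooth functions $u,v\ge1$ and $F\ge0$ with
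$$u\le1+v,\qquad [v]_1+[F]_a\le C,\qquad v\le C+\int_0^1P_tF\,dt.\tag{4.1}$$
Moreover, for $\bar g=u^{2\gamma}g$, $\bar m=u^{2\gamma}\mathrm{vol}_g$ and $N=n+2n^2\gamma$, we have
$$\overline{\mathrm{Ric}}_N\ge(N-1)(K-C\varepsilon)\bar g,\tag{4.2}$$
$$1\le u^{2\gamma}\le1+2\gamma v,\tag{4.3}$$
$$d\le\bar d\le d+C\varepsilon(1+d),\tag{4.4}$$
where $\bar d$ is the distance of $\bar g$.

*Proof.* **Step 1: the function $v$.** Put $U=2V/\gamma$. By Lemma 6 we can fix $A\ge16$ so large that
$$\int U\varphi^2\le\frac1{2s}\int\big(|\nabla\varphi|^2+\varphi^2\big).\tag{4.5}$$
Using $|B(z,k)|\le C^k|B(z,1)|$, fix a constant $L$ such that $\xi=e^{-Ld(z,\cdot)}$ satisfies $\int\xi^2\le C|B(z,1)|$ for every $z$. Set $\mu=5L^2+1$.

By (4.5), the operator $\mu-\Delta-U$ is positive definite. So the equation
$$(\mu-\Delta-U)v=\mu\tag{4.6}$$
has a smooth solution. We have $(\mu-\Delta-U)(v-1)=U\ge0$, and testing this with the negative part of $v-1$ gives $v\ge1$.

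**Step 2: integrability.** Put $\psi=v^{s/2}$. Since $s\ge2$ and $|\nabla\xi|\le L\xi$,
$$\begin{aligned}\int\nabla v\cdot\nabla(\xi^2v^{s-1})&=\frac{4(s-1)}{s^2}\int\xi^2|\nabla\psi|^2+\frac4s\int\xi\psi\,\nabla\psi\cdot\nabla\xi\\&\ge\frac1s\int\xi^2|\nabla\psi|^2-\frac{4L^2}s\int\xi^2\psi^2.\end{aligned}$$
By (4.5),
$$\int U\xi^2\psi^2\le\frac1s\int\xi^2|\nabla\psi|^2+\frac{2L^2+1}{2s}\int\xi^2\psi^2.$$
Testing (4.6) with $\xi^2v^{s-1}$ therefore gives $\frac\mu2\int\xi^2v^s\le\mu\int\xi^2v^{s-1}$. By Hölder's inequality, $\int\xi^2v^s\le2^s\int\xi^2$. Hence $[v]_s\le C$.

Set $F=Uv$. Then $[F]_a\le[U]_q[v]_s\le C$. Also $-\Delta v\le F$ by (4.6). Using (3.3),
$$v=P_1v+\int_0^1P_t(-\Delta v)\,dt\le C+\int_0^1P_tF\,dt.$$

**Step 3: the trace on geodesics.** Let $\sigma$ be minimizing, of length at most $1$. By the inequalities of Jensen and Hölder, and by (3.4),
$$\int_\sigma P_tF\le\Big(\int_\sigma P_t(F^a)\Big)^{1/a}\le Ct^{-(\nu-1)/(2a)}.$$
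This is integrable on $(0,1)$ because $a>(\nu-1)/2$. Thus
$$\int_\sigma v\le C.\tag{4.7}$$

**Step 4: a bounded correction.** Put
$$Z=2W/\gamma+4(n-1)K_+v,\qquad w=1+2(\mu'-\Delta)^{-1}Z,$$
with $\mu'\ge1$ to be chosen. Splitting $\int_0^\infty e^{-\mu't}P_tW\,dt$ into unit time intervals gives
$$\|(\mu'-\Delta)^{-1}W\|_\infty\le\varepsilon\sum_{k\ge0}e^{-k}\le2\varepsilon.$$
By (3.3) and $s\ge\nu$, we have $P_tv\le(P_t(v^s))^{1/s}\le C\max\{1,t^{-1/2}\}$. Hence $\|(\mu'-\Delta)^{-1}v\|_\infty\le C/\sqrt{\mu'}$.

It follows that $1\le w\le1+8/A+C/\sqrt{\mu'}$. Fix the constant $\mu'$ so that $w\le2$. Then
$$-\Delta w=2Z-\mu'(w-1)\ge(Z-\mu')w.$$

Define $u=\sqrt{vw}$. Then $1\le u\le\sqrt{2v}\le1+v$, which completes (4.1). Concavity gives $u^{2\gamma}\le1+2\gamma(u-1)$, and (4.3) follows. For (4.4), cut a minimizing $g$-geodesic into at most $1+d$ pieces of length at most $1$, and apply (4.3) and (4.7) to each piece.

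**Step 5: curvature.** We have $\Delta u/u=\Delta\log u+|\nabla\log u|^2$. By convexity of the square,
$$-\frac{\Delta u}u\ge-\frac12\Big(\frac{\Delta v}v+\frac{\Delta w}w\Big)\ge\frac{V+W}\gamma+2(n-1)K_+v-C.\tag{4.8}$$
Put $\omega=\gamma\log u$, so that $\bar g=e^{2\omega}g$ and $\Psi=(n-2)\omega$. The conformal change formulas are
$$\mathrm{Ric}_{\bar g}=\mathrm{Ric}-(n-2)(\mathrm{Hess}\,\omega-d\omega\otimes d\omega)-\big(\Delta\omega+(n-2)|\nabla\omega|^2\big)g,$$
$$\mathrm{Hess}_{\bar g}\,\omega=\mathrm{Hess}\,\omega-2\,d\omega\otimes d\omega+|\nabla\omega|^2g.$$
They give
$$\overline{\mathrm{Ric}}_N=\mathrm{Ric}-(\Delta\omega)g-\Big(n-2+\frac{(n-2)^2}{N-n}\Big)d\omega\otimes d\omega.$$
The coefficient in the last bracket is at most $1/\gamma$, and $\Delta\omega+\gamma^{-1}|\nabla\omega|^2=\gamma\Delta u/u$. So (H) and (4.8) give
$$\overline{\mathrm{Ric}}_N\ge\big((n-1)(K+2\gamma K_+v)-C\gamma\big)g.$$
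By (4.3), $K+2\gamma K_+v\ge Ku^{2\gamma}$ for either sign of $K$. As $g\le\bar g$, we obtain $\overline{\mathrm{Ric}}_N\ge((n-1)K-C\gamma)\bar g$. This implies (4.2), since $|K|\le1$ and $N-n=2n^2\gamma$. ∎

## 5. Induction on scales: proof of Theorem 4

The Ricci curvature of the closed manifold $M$ has some finite lower bound. Rescaling and applying the usual Bishop–Gromov theorem and (2.1), we see that all sufficiently small scales are good, because $\nu>n$. This starting scale may depend on $M$.

It therefore suffices to show that **if $R\le R_*$ is good, then $2R$ is good.**

Rescale so that $R=1$. Then $D\ge1$ and $|K|\le k_0$, so Proposition 7 applies when $\varepsilon_0$ is small. Let $1\le r\le2$, and write $\bar B$ for $\bar g$-balls. By (4.4), for small $\varepsilon_0$,
$$\bar B(x,r)\subset B(x,r)\subset\bar B(x,2r)\subset B(x,2r)\subset\bar B\big(x,2r(1+C\varepsilon)\big).$$
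By (4.1), (4.3) and a covering by unit balls, $\bar m(B(x,r))\le(1+C\varepsilon)|B(x,r)|$. Since also $\bar m\ge\mathrm{vol}_g$,
$$\frac{|B(x,2r)|}{|B(x,r)|}\le(1+C\varepsilon)\,\frac{\bar m\big(\bar B(x,2r(1+C\varepsilon))\big)}{\bar m(\bar B(x,r))}.$$
By (4.2) and (T1), the right side is bounded by a quantity that tends to $2^n$ as $(\varepsilon_0,k_0)\to0$, uniformly in $r\in[1,2]$. Fix $\varepsilon_0$ and $k_0$ so that this quantity is at most $2^\nu$ and (T2) applies.

The Dirichlet energy is unchanged by the time change: $|\nabla f|_{\bar g}^2\,d\bar m=|\nabla f|^2d\mathrm{vol}_g$. So (2.1) gives
$$\min_c\int_{B(x,r)}|f-c|^2\le\min_c\int_{\bar B(x,2r)}|f-c|^2d\bar m\le4C_nr^2\int_{B(x,2r)}|\nabla f|^2.$$
Thus the scale $2$ is good, with the same constants. ∎

## 6. Proofs of Theorem 1 and Corollary 2

Constants may now depend on $b$, but never on $p$. We may assume that $\varepsilon$ is smaller than any fixed such constant, since otherwise (1.2) is trivial for large $C$.

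Rescale so that $R_*=1$. By Theorem 4, (3.1) holds. Take $u,v,F,\bar g,\bar m,N$ from Proposition 7.

The diameter satisfies $1\le D\le C$. Indeed, if $D>1$ then $|K|=k_0$. If $K=-k_0$, then $D^2\le b/k_0$. If $K=k_0$, then (4.2), (4.4) and Myers' theorem give $D\le\pi/\sqrt{k_0-C\varepsilon}$.

Write
$$\lambda=\lambda_{1,p}(M,g),\qquad\bar\lambda=\lambda_{1,p}(M,\bar g,\bar m),\qquad\Lambda=\Lambda_p(K,n,D).$$

### 6.1. The weighted eigenvalue

We claim that
$$\bar\lambda^{1/p}\ge(1-C\varepsilon)\Lambda^{1/p}.\tag{6.1}$$
We use three properties of (1.1).

1. $\Lambda_p(\theta^{-2}K,N,\theta D)=\theta^{-p}\Lambda_p(K,N,D)$ for $\theta>0$.
2. $\Lambda_p$ is nonincreasing in $D$, as one sees by extending test functions by constants.
3. If $K\ge0$, then $\Lambda_p(K,N,D)\ge\Lambda_p(K,n,D)$. Indeed, the nonincreasing function $c_K^{N-n}$ is a positive superposition of indicators of intervals $[0,\tau]$, and property 2 applies on each of them.

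For this subsection only, rescale so that $D=1$. Then $|K|\le C$, and for some $\eta=C\varepsilon\le1/10$,
$$\overline{\mathrm{Ric}}_N\ge(N-1)(K-\eta)\bar g,\qquad N\le n+\eta,\qquad\mathrm{diam}(M,\bar g)\le1+\eta.$$

Suppose $K\le1$, and put $K'=(1+\eta)^2(K-\eta)\le2$. By (T3) and property 1, $\bar\lambda\ge(1+\eta)^{-p}\Lambda_p(K',N,1)$. On $[0,\frac12]$ the ratio $c_{K'}^{N-1}/c_K^{n-1}$ lies in $[e^{-C\eta},e^{C\eta}]$. Hence $\Lambda_p(K',N,1)\ge e^{-2C\eta}\Lambda$.

Suppose $K>1$. Then $K-\eta\ge K(1+\eta)^{-2}$. By (T3) and properties 1 and 3, $\bar\lambda\ge(1+\eta)^{-p}\Lambda$.

In both cases (6.1) follows.

### 6.2. The case $p\ge2$

For every $f$,
$$\int|\nabla f|_{\bar g}^p\,d\bar m=\int|\nabla f|^pu^{(2-p)\gamma},\qquad\min_c\int|f-c|^pd\bar m\ge\min_c\int|f-c|^p.\tag{6.2}$$
If $p\ge2$, then $u^{(2-p)\gamma}\le1$. So $\lambda\ge\bar\lambda$, and (1.2) follows from (6.1).

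### 6.3. The case $1<p<2$

Here integrals and norms on $M$ are taken with respect to $m=\mathrm{vol}_g/|M|$. Since $D\le C$, (4.1) gives $\|v\|_1+\|F\|_a\le C$.

First, $C^{-1}\le\Lambda\le C$. For the upper bound, use $f(t)=t$ in (1.1). For the lower bound, note that $h=c_K^{n-1}$ satisfies $h(t)\le Ch(\tau)$ for $0\le\tau\le t\le\ell$. Thus $f(0)=0$ implies $|f(t)|^ph(t)\le C\int_0^\ell|f'|^ph$.

We may assume $\lambda\le\Lambda$, and so $\lambda\le C$. Let $f$ be a first eigenfunction. It is continuous, satisfies $\int|f|^{p-2}f=0$, and solves $-\Delta_pf=\lambda|f|^{p-2}f$ weakly. Normalize it so that $\max f=\max|f|=1$, and put $G=|\nabla f|^p$. Then $\int G=\lambda\int|f|^p\le C$.

**Claim 1:** $\int vG\le C$.

Let $r\le1$. Choose a Lipschitz cutoff $0\le\chi\le1$ that equals $1$ on $B(z,r)$, vanishes outside $B(z,2r)$, and has $|\nabla\chi|\le1/r$. Test the equation with $\chi^pf$, and use the inequality $px^{p-1}y\le\frac12x^p+4y^p$, valid for $x,y\ge0$ and $1<p\le2$. This gives
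$$\int\chi^pG\le(8r^{-p}+2\lambda)\,m(B(z,2r)).$$
By doubling, $\langle G\rangle_{B(z,r)}\le Cr^{-2}$. So (3.3) gives $\|P_tG\|_\infty\le C/t$ for $t\le1$.

Also $\|P_tG\|_1\le C$. By interpolation, $\|P_tG\|_{a/(a-1)}\le Ct^{-1/a}$. By (4.1), the symmetry of $P_t$, and $a>1$,
$$\int vG\le C\int G+\int_0^1\|F\|_a\|P_tG\|_{a/(a-1)}\,dt\le C.$$

**Claim 2:** $\int|f|^p\ge C^{-1}$.

We use De Giorgi–Stampacchia iteration. For $\frac12\le k<1$ put $E_k=\{f>k\}$. Testing the equation with $(f-k)_+$ gives $\int_{E_k}G\le\lambda\,m(E_k)$.

Apply (2.2) on $(M,\bar g,\bar m)$ to $(f-k)_+$, noting that $|M|\le\bar m(M)\le C|M|$ and $|\nabla f|\le1+G$. For $k<l<1$ we get
$$\begin{aligned}(l-k)\,m(E_l)^{\frac n{n+1}}&\le C\int_{E_k}(1+G)u^{2\gamma}\\&\le C\Big(\int_{E_k}(1+G)\Big)^{1-2\gamma}\Big(\int(1+G)u\Big)^{2\gamma}\le C\,m(E_k)^{1-2\gamma}.\end{aligned}$$
The last step uses $u\le2v$ and Claim 1.

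Since $\gamma\le1/(4n^2)$, we have $(1-2\gamma)\frac{n+1}n\ge1+\frac1{2n}$. So, with $k_j=\frac34-2^{-j-2}$, the numbers $y_j=m(E_{k_j})$ satisfy
$$y_{j+1}\le C\,4^jy_j^{1+1/(2n)}.$$
If $Cy_0^{1/(2n)}\le4^{-2n}$, induction gives $y_j\le4^{-2nj}y_0\to0$. Then $f\le\frac34$, contradicting $\max f=1$. Hence $m\{f>\frac12\}\ge C^{-1}$, which proves Claim 2.

Now $\min_c\int|f-c|^p=\int|f|^p$. By (6.2), (4.3) and the two claims,
$$\bar\lambda\int|f|^p\le\int G\,(1+2\gamma v)\le(\lambda+C\varepsilon)\int|f|^p.$$
Together with (6.1) and $\Lambda\ge C^{-1}$, this gives $\lambda\ge(1-C\varepsilon)\Lambda$. Taking $p$-th roots completes the proof of Theorem 1. ∎

### 6.4. Proof of Corollary 2

(a) We may assume that $\kappa_q(\rho_K)$ is small. We have $\rho_{-b/D^2}\le\rho_K$. The relative volume comparison of [PW] then gives $|B(x,r)|\ge c(r/D)^n|M|$ for $r\le D$, with $c=c(n,q,b)>0$. Therefore
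$$r^2\langle\rho_K^q\rangle_{B(x,r)}^{1/q}\le C(r/D)^{2-n/q}\kappa_q(\rho_K)\le C\kappa_q(\rho_K).$$
Apply Theorem 1 with $V=\rho_K$ and $W=0$. The last assertion follows from Bernoulli's inequality.

(b) Take $q=\frac n2-\frac14$. By the layer-cake formula, every ball $B$ satisfies
$$\langle\rho_K^q\rangle_B^{1/q}\le C(n)\,|B|^{-2/n}\sup_\tau\tau\,|\{\rho_K>\tau\}|^{2/n}.$$
So $\mathsf m_q(\rho_K)\le C(n)\varepsilon$, and Theorem 1 applies. ∎

## 7. Examples: proof of Theorem 3

Write $T^k=\mathbb R^k/\mathbb Z^k$.

**(a)** We shorten a single closed curve, as in the scalar curvature examples of Lee–Naber–Neumayer [LNN] and Kazaras–Xu [KX]. Since $\mathsf m_q$ is nondecreasing in $q$, it suffices to treat $q=\frac{n-1}2>1$.

Fix $L>1$ and a smooth $\chi:\mathbb R\to[0,1]$ with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. On $T^{n-1}\times(\mathbb R/L\mathbb Z)$ put
$$g_j=dx^2+\phi_j(x)^2dt^2,\qquad\phi_j(x)=1-(1-L^{-1})\,\chi\big(j^{-1}\log(1/|x|)\big).$$
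The function $\phi_j$ is smooth. It equals $1/L$ for $|x|\le e^{-2j}$ and $1$ for $|x|\ge e^{-j}$. In between, $|\mathrm{Hess}\,\phi_j|\le C/(j|x|^2)$. Since $|\mathrm{Ric}|\le C|\mathrm{Hess}\,\phi_j|/\phi_j$ and $2q=n-1$,
$$\int_{T^{n-1}}\rho_0^q\,dx\le C_L\,j^{1-q}.$$

The circle $\{x=0\}$ has length $1$, so $D\le n$. The metric $g_j$ is $L$-bi-Lipschitz to the flat one. So a ball of radius $r\le D$ has volume at least $c_Lr^n$ and lies in a slab of $t$-width at most $2Lr$. Therefore
$$r^{2q}\langle\rho_0^q\rangle_{B(z,r)}\le C_L\,r^{2q-n+1}j^{1-q}=C_L\,j^{1-q}\longrightarrow0\qquad(j\to\infty).$$

The test function $\cos(2\pi t/L)$ changes sign under the isometry $t\mapsto t+L/2$, so its optimal constant $c$ is $0$. Since $\phi_j\to1$ almost everywhere and $1/L\le\phi_j\le1$, we get $\limsup_j\lambda_{1,p}\le(2\pi/L)^p$. Now let $L\to\infty$, with $j=j(L)$ large enough.

These examples have unbounded volume and $D\le n$, and they contain a flat ball of radius $1/8$. So uniform volume doubling also fails for $q\le\frac{n-1}2$.

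**(b)** Let $f=\sin_p$ be the generalized sine. It is $C^1$ and satisfies $f(t+\pi_p)=-f(t)$ and $|f|^p+|f'|^p=1$. Over a period, $\int|f'|^p=(p-1)\int|f|^p$.

The function $|f'|^p-(p-1)|f|^p$ is $\pi_p$-periodic and not identically zero. Choose a smooth $\pi_p$-periodic $\psi$ whose integral against it is negative. On $(\mathbb R/2\pi_p\mathbb Z)\times T^{n-1}$ put
$$g=dt^2+\eta^4e^{2\eta\psi(t)/(n-1)}dx^2.$$
Then $|\mathrm{Ric}|\le C\eta$ and $D\le\pi_p+C\eta^2$. The volume density is proportional to $e^{\eta\psi}$, and by symmetry the optimal constant $c$ for $f(t)$ is $0$. Hence
$$\lambda_{1,p}\le\frac{\int|f'|^pe^{\eta\psi}}{\int|f|^pe^{\eta\psi}}\le p-1-c\eta$$
for small $\eta$. Since $\Lambda_p(0,n,D)\ge p-1-C\eta^2$, this proves (b).

**(c)** Take a nonzero $\chi\in C_c^\infty(\{\frac18<|x|<\frac14\})$. On $T^n$ put
$$g_J=e^{2\psi}dx^2,\qquad\psi(x)=\eta\sum_{j=1}^J\chi(2^jx),\qquad\eta=J^{-5/6}.$$
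The summands have disjoint supports, so these metrics are uniformly bi-Lipschitz to the flat one. On the $j$-th annulus $|\mathrm{Ric}|\le C\eta4^j$. Hence
$$\mathsf m_{n/2}(\rho_0)\le C\|\rho_0\|_{L^{n/2}}\le C\eta J^{2/n}\to0.$$

The scalar curvature is at most $-2(n-1)e^{-2\psi}\Delta_0\psi$, where $\Delta_0$ is the flat Laplacian. Since $\Delta_0\chi>0$ somewhere, $\rho_0\ge c\eta4^j$ on a fixed proportion of the $j$-th annulus. Taking $j=J$ shows that $\kappa_q(\rho_0)\to\infty$ for $q>n/2$.

The Gaussian lower bound for uniformly elliptic operators [SC] gives $\int_0^{D^2}H_t(0,y)\,dt\ge c|y|^{2-n}$ on these annuli. Therefore $\mathsf k(\rho_0)\ge c\eta J\to\infty$. ∎

## Appendix. The one-dimensional comparison in (T3)

Let $h>0$ be $C^2$ on an open interval of length at most $D$, with $(h^{1/(N-1)})''+Kh^{1/(N-1)}\le0$. By Sturm comparison, the length is at most $2\ell$, with $\ell$ as in (1.1).

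By exhaustion, it suffices to treat a compact subinterval $I$, of length $2\ell_0<2\ell$. Let $\lambda$ be its Neumann $p$-eigenvalue. Fix $\ell_1\in(\ell_0,\ell)$ and put $\Lambda=\Lambda_p(K,N,2\ell_1)\ge\Lambda_p(K,N,D)$. Suppose, for a contradiction, that $\lambda<\Lambda$.

Put $T=-h'/h$ and $T_0=-(N-1)c_K'/c_K$. Then $T'\ge(N-1)K+T^2/(N-1)$. For $x<y$ and $\varphi(t)=c_K(t-\frac{x+y}2)$, this gives $(T\varphi^2)'\ge-(N-1)(\varphi\varphi')'$. Integrating over $[x,y]$,
$$T(y)-T(x)\ge2T_0(r),\qquad r=(y-x)/2.\tag{A.1}$$

Let $f$ and $f_0$ be minimizers for $\lambda$ and $\Lambda$, with $\int_I|f|^{p-2}fh=0$. They may be taken nondecreasing, by passing to suitable primitives of $|f'|$ and $|f_0'|$. Their equations then show that the derivatives vanish only at the Neumann endpoints.

Put $\theta=(\lambda/\Lambda)^{1/(p-1)}<1$, $X=\theta f/f'$ and $Y=f_0/f_0'$. Then
$$X'=\theta+\frac{\Lambda|X|^p-TX}{p-1},\qquad Y'=1+\frac{\Lambda Y^p-T_0Y}{p-1}.$$
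The function $X$ has exactly one zero and runs from $-\infty$ to $+\infty$. Also $Y(0)=0$, and $Y\to\infty$ at $\ell_1$.

We have $Y'>0$. This is clear if $K\le0$. If $K>0$, then $Y''=-T_0'Y/(p-1)<0$ at any zero of $Y'$. So $Y'$ would stay negative afterwards, contradicting the blow-up.

Consider pairs $x<y$ with $X(y)\ge Y(r)$ and $X(x)\le-Y(r)$, where $r=(y-x)/2$. Such pairs exist because $Y(\ell_0)<\infty$. For them $r$ is bounded away from $0$, because $X'=\theta<1=Y'(0)$ at the zero of $X$.

Take a pair with minimal $r$. Both inequalities are then equalities, since otherwise an endpoint could be moved inward. By (A.1),
$$\tfrac12\big(X'(x)+X'(y)\big)<Y'(r).$$

If $X'(x)$ and $X'(y)$ are both positive, move $x$ inward at speed $X'(y)$ and $y$ inward at speed $X'(x)$. Both inequalities become strict, because
$$X'(x)X'(y)<\tfrac12\big(X'(x)+X'(y)\big)Y'(r).$$
If one of the two derivatives is nonpositive, moving only that endpoint inward has the same effect. Either way minimality is contradicted. Hence $\lambda\ge\Lambda$. ∎
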